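\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, cite}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the capillary water waves with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

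\begin{abstract}
This article solves the Cauchy problem for gravity-capillary water waves whose initial data are bounded, with sufficiently many derivatives, and are not assumed to be decaying, periodic or small. The result holds in every dimension, in finite or infinite depth, and covers quasi-periodic and almost periodic waves. The proof combines an energy estimate controlled by pointwise norms with a propagation estimate for the symmetrized system. In finite depth, a $d$-dimensional surface loses at most $\frac d4+\epsilon$ derivatives in uniformly local Sobolev spaces, and the number $\frac d4$ is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We study an inviscid, incompressible and irrotational fluid that occupies the region
\[
\Omega_t=\{(x,y)\in\R^d\times\R:\ -H<y<\eta(t,x)\},\qquad d\geq1,\quad 0<H\leq\infty.
\]
It is subject to gravity $g>0$ and surface tension $\sigma>0$. Let $\psi$ be the trace of the velocity potential $\phi$ on the free surface. In the formulation of Zakharov \cite{Z} and Craig-Sulem \cite{CS}, the pair $U=(\eta,\psi)$ solves
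\begin{equation}\label{e:WW}
\left\{
\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi=-g\eta+\sigma\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}-\frac12|\nabla\psi|^2+\frac12\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{aligned}
\right.
\end{equation}
Here $G(\eta)\psi=(\phi_y-\nabla\eta\cdot\nabla_x\phi)|_{y=\eta}$, where $\phi$ is the bounded harmonic function in $\Omega_t$ that equals $\psi$ on the surface and, if $H<\infty$, satisfies $\phi_y=0$ on the bottom. We abbreviate \eqref{e:WW} as $\partial_tU=\cN(U)$.

The surface of an ocean is neither periodic nor flat at infinity. The question addressed here is whether \eqref{e:WW} can be solved for data that are merely smooth and bounded.

\subsection{Water waves in uniformly local spaces}
The linearization of \eqref{e:WW} at rest has the dispersion relation
\begin{equation}\label{Dispersion}
\omega(\xi)^2=(g+\sigma|\xi|^2)|\xi|\tanh(H|\xi|),
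\end{equation}
with $\tanh(H|\xi|)=1$ if $H=\infty$. Its energy leads to the spaces
\[
\cH^s=H^{s+\frac12}\times H^s,\qquad \cW^r=C_*^{r+\frac12}\times C_*^r,
\]
where $C_*^r$ is the Zygmund space. We write $\|\cdot\|_s$ for the norm of $\cH^s$. Fix $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$, $\chi=1$ on $\{|x|\leq1\}$ and $\chi=0$ on $\{|x|\geq2\}$. Kato's uniformly local space $\cH^s_\ul$ \cite{Kato} is defined by the norm
\[
\|U\|_{s,\ul}=\sup_{x_0\in\R^d}\|\chi(\cdot-x_0)U\|_s.
\]
The intersection of these spaces is $C_b^\infty\times C_b^\infty$, where $C_b^\infty$ consists of the functions with all derivatives bounded.

By \eqref{Dispersion}, waves of high frequency $\lambda$ travel at speed about $\lambda^{1/2}$. Hence all the energy in a ball of radius $\lambda^{1/2}$ can reach a single unit ball in unit time. This costs a factor $\lambda^{d/4}$ in $L^2$, so even the linear flow is unbounded on $\cH^s_\ul$. Since \eqref{e:WW} is quasilinear, such a loss prevents the usual energy method from closing in these spaces.

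\subsection{Some previous results}
For decaying or periodic data the local theory of \eqref{e:WW} is well developed. We refer to Yosihara \cite{Y}, Beyer-G\"unther \cite{BG}, Ambrose-Masmoudi \cite{AM}, Ming-Zhang \cite{MZ} and the book of Lannes \cite{LannesBook}. Alazard-Burq-Zuily \cite{ABZ11} reduced the system to a symmetric paradifferential equation and solved it in $\cH^s$ for $s>2+\frac d2$. De Poyferr\'e-Nguyen \cite{dPN} obtained tame estimates and blow-up criteria. Strichartz estimates were used to lower the regularity by Nguyen \cite{Nguyen} and Ai \cite{Ai}, and by Wan \cite{Wan} in the presence of constant vorticity.

For data without decay, the closest earlier work is that of Alazard-Burq-Zuily \cite{ABZ16}. They proved well-posedness in uniformly local Sobolev spaces for pure gravity waves in finite depth. There the dispersive term has order $\frac12$, high frequencies travel slowly, and no derivative is lost. Su \cite{Su} treated two-dimensional gravity waves that are localized perturbations of periodic ones. Wilkening-Zhao \cite{WZ1,WZ2} formulated the initial value problem for spatially quasi-periodic gravity-capillary waves and computed its solutions numerically.

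Unbounded group velocities have been handled for model equations whose dispersive part has constant coefficients. See Dodson-Soffer-Spencer \cite{DSS} and Klaus \cite{Klaus} for the nonlinear Schr\"odinger equation, and Schippa \cite{Schippa} for quasi-periodic data. J. Zhao \cite{Zhao} allowed bounded data and transport nonlinearities by measuring each frequency on the length scale given by its group velocity. We are not aware of an existence theorem for \eqref{e:WW} with $\sigma>0$ and general bounded data, in any dimension or depth.

\subsection{The main results}
We say that $U$ is \emph{$K$-controlled in $\cW^r$} if
\[
\|U\|_{\cW^r}\leq K,\qquad H+\eta\geq K^{-1}.
\]
We always take $K\geq1+H^{-1}$, so that these functions form a convex set containing $0$. A \emph{solution} on $[0,T]$ is a function $U\in C([0,T];\cW^8)$, with $\inf(H+\eta)>0$, that satisfies \eqref{e:WW}. A \emph{weight} is a function
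\begin{equation}\label{Weight}
w(x)=\Big\la\frac{x-x_0}{\ell}\Big\ra^{-a},\qquad x_0\in\R^d,\quad\ell\geq1,
\end{equation}
where $a=\frac{d+1}2$ if $H=\infty$, and $a>\frac d2$ is arbitrary if $H<\infty$. Finally, let
\[
\bS=\Big\{\frac{3N+1}2:\ N=2,3,\dots\Big\}.
\]
Implicit constants may depend on $d,g,\sigma,H,a,K$ and the regularity exponents. They never depend on $x_0$, on $\ell$, or on the $L^2$ norm of a solution.

Our first result is an energy estimate.

\begin{theorem}\label{t:Energy}
Let $s\in\bS$, $\bar s\geq s+\frac12$ and $T\leq1$. Let $U\in C^\infty([0,T];H^\infty\times H^\infty)$ be a solution that is $K$-controlled in $\cW^{\frac s2+8}$. Then
\begin{equation}\label{GlobalEnergy}
\sup_t\|U\|_s\lesssim\|U(0)\|_s,
\end{equation}
and for every weight,
\begin{equation}\label{WeightedEnergy}
\sup_t\|wU\|_s\lesssim\|wU(0)\|_s+\ell^{-2(\bar s-s)}\sup_t\|wU\|_{\bar s}.
\end{equation}
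\end{theorem}

The second result is a propagation estimate. It says that only frequencies above $\ell^2$ can carry a disturbance over distances much larger than $\ell$.

\begin{theorem}\label{t:Propagation}
Let $s\geq1$ and $T\leq1$. Let $U_1,U_2$ be solutions on $[0,T]$ that are $K$-controlled in $\cW^9$. Then for every weight, $\delta=U_1-U_2$ satisfies
\begin{equation}\label{Propagation}
\sup_t\|w\delta\|_{\frac12}\lesssim\|w\delta(0)\|_{\frac12}+\ell^{1-2s}\sup_t\|w\delta\|_s.
\end{equation}
\end{theorem}

These two estimates lead to the main theorem. Let $s_0$ be the least element of $\bS$ with $s_0\geq120d^2$. We have not tried to optimize this number.

\begin{theorem}\label{t:Main}
Let $0<H\leq\infty$ and $s\geq s_0$, and let $U_0\in\cH^s_\ul$ satisfy $\inf(H+\eta_0)>0$. Then \eqref{e:WW} is locally well-posed in the following sense.
\begin{enumerate}
\item Existence: there is a solution $U\in C([0,T];\cH^{3s/4}_\ul)$ with $U(0)=U_0$. The time $T>0$ depends only on an upper bound for $\|U_0\|_{s_0,\ul}$ and a lower bound for $H+\eta_0$. In particular, data in $C_b^\infty$ give solutions in $C_b^\infty$ on all of $[0,T]$.
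\item Uniqueness: $U$ is the only solution with these data that is bounded in $\cW^{d+9}$.
\item Continuous dependence: let $U_{0,n}$ be bounded in $\cH^s_\ul$, with $H+\eta_{0,n}$ uniformly bounded below. If $U_{0,n}\to U_0$ uniformly, then $U_n\to U$ in $C([0,T];\cH^{3s/4}_\ul)$, where $T$ is the common existence time. If $U_{0,n}\to U_0$ locally uniformly, then $U_n\to U$ in $C([0,T];\cH^{3s/4}_{\mathrm{loc}})$.
\end{enumerate}
\end{theorem}

Some loss of regularity is unavoidable, and in finite depth we determine its size.

\begin{theorem}\label{t:Loss}
Let $s\geq s_0$.
\begin{enumerate}
\item If $H<\infty$, the solution in Theorem \ref{t:Main} lies in $C([0,T];\cH^{s'}_\ul)$ for every $s'<s-\frac d4$. Its norm there is bounded in terms of $s'$, $\|U_0\|_{s,\ul}$ and $\inf(H+\eta_0)$.
\item Let $0<H\leq\infty$ and $s'>s-\frac d4$. For every sufficiently small $t_0>0$ there are Schwartz data with $\|U_{0,n}\|_{s,\ul}\to0$ whose solutions satisfy $\|U_n(t_0)\|_{s',\ul}\to\infty$.
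\end{enumerate}
\end{theorem}

We do not settle the endpoint $s'=s-\frac d4$, nor the optimal loss in infinite depth. The next consequence requires no Diophantine condition.

\begin{corollary}\label{c:AP}
If $U_0$ in Theorem \ref{t:Main} is almost periodic, then so is $U(t)$ for all $t\in[0,T]$. Suppose that $U_0(x)=\tilde U_0(\mathbf Kx)$, where $\mathbf K$ is a real $n\times d$ matrix and $\tilde U_0=(\tilde\eta_0,\tilde\psi_0)$ is smooth on $\mathbb T^n$ with $H+\tilde\eta_0>0$. Then there is $T>0$ such that $U(t,x)=\tilde U(t,\mathbf Kx)$ with $\tilde U$ continuous on $[0,T]\times\mathbb T^n$.
\end{corollary}

The energy estimate \eqref{GlobalEnergy} is of the type used by Wan \cite{Wan}, who builds on \cite{ABZ11,dPN,Nguyen}. There the system is symmetrized into a transport term and a skew-adjoint term of order $\frac32$. Sobolev norms are measured with an operator adapted to this dispersive term, so that their growth is governed by H\"older norms alone. The H\"older norms are then recovered from a second estimate for the symmetrized equation. Our observation is that an energy estimate of this kind does not see the size of the support of the data.

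We proceed as follows. The symmetrization is done on quadratic forms, using the linearization of Lannes \cite{Lannes05}. The adapted operator is a power of $\partial_t$; time derivatives were used for capillary waves in \cite{RT,LannesBook}. In \cite{Wan} the second estimate is a Strichartz estimate, which gives nothing for data that do not decay. Theorem \ref{t:Propagation} takes its place. We apply it to nested cutoffs of the data on dyadic spatial scales, in analogy with the frequency cutoffs of Bona-Smith \cite{BS}.

The article is organized as follows. Section \ref{s:Bounds} contains weighted bounds for the Dirichlet-Neumann operator and for the derivatives of $\cN$. In Section \ref{s:Sym} we linearize and symmetrize the system. Theorems \ref{t:Energy} and \ref{t:Propagation} are proved in Section \ref{s:Estimates}, and the remaining results in Section \ref{s:Cauchy}.

\section{Weighted estimates and water waves related bounds}\label{s:Bounds}

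\subsection{Norms and weights}
Let $\Lambda=\la D_x\ra$, and let $P_{\leq\mu}$ be the usual smooth projection to frequencies $|\xi|\lesssim\mu$. We use the embeddings $\cH^{r+d/2}_\ul\subset\cW^r$ and $\cW^{r+1}\subset\cH^r_\ul$. If $p\in W^{4,\infty}$, then multiplication by $p$ is bounded on $H^\nu$ for $|\nu|\leq3$, and $[\Lambda^\nu,p]$ maps $H^{\nu-1}$ to $L^2$ for $0\leq\nu\leq3$.

A weight satisfies $|\partial^\beta w|\lesssim\ell^{-|\beta|}w$ and $w(x)\lesssim\la x-y\ra^aw(y)$. So it can be moved through derivatives at the cost of lower order terms. Moreover, for $s\geq0$,
\begin{equation}\label{WeightNorms}
\|\chi(\cdot-x_0)U\|_s\lesssim\|wU\|_s\lesssim\min\big\{\|U\|_s,\ \ell^{\frac d2}\|U\|_{s,\ul}\big\}.
\end{equation}
For $\bar s\geq s+\frac12$ we have $\ell^{-1}\la\xi\ra^{1/2}\leq1+(\ell^{-2}\la\xi\ra)^{\bar s-s}$, and therefore
\begin{equation}\label{Interp}
\ell^{-1}\|f\|_{s+\frac12}\lesssim\|f\|_s+\ell^{-2(\bar s-s)}\|f\|_{\bar s}.
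\end{equation}
We regard $w=1$ as the case $\ell=\infty$.

The following commutator bound is needed only in infinite depth.

\begin{lemma}\label{l:Comm}
If $a=\frac{d+1}2$ and $0\leq\nu\leq3$, then $\|[w,|D|]u\|_{H^\nu}\lesssim\ell^{-1}\|wu\|_{H^\nu}$.
\end{lemma}

\begin{proof}
By the Leibniz rule and interpolation, it suffices to show that $[v,|D|]w^{-1}$ has norm $O(\ell^{-1})$ on $L^2$ whenever $|\partial^\beta v|\lesssim\ell^{-|\beta|}w$ for $|\beta|\leq2$. By scaling we take $\ell=1$ and $x_0=0$. The kernel is a constant multiple of
\[
\frac{v(y)-v(x)}{w(y)|x-y|^{d+1}}.
\]
On $|x-y|\leq1$ it is a truncated Riesz kernel times the bounded function $\nabla v(y)/w(y)$, plus $O(|x-y|^{1-d})$. On $|x-y|>1$ it is $O(|x-y|^{-d-1})$ if $\la y\ra\leq2\la x\ra$. In the remaining region it is $O(\la x\ra^{-a}\la y\ra^{a-d-1})=O(\la x\ra^{-a}\la y\ra^{-a})$, which is square integrable. Each part is bounded on $L^2$.
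\end{proof}

\subsection{The Dirichlet-Neumann operator}
Let $U$ be $K$-controlled in $\cW^5$. If $H<\infty$, set $b=H$ and $\cT=0$. If $H=\infty$, set $\cT=|D|$ and choose $b=b(K)$ so that $b+\eta\geq1$. In both cases the potential satisfies $\phi_y=\cT\phi$ on $y=-b$.

Choose a smooth function $\kappa(z)$ that vanishes near $z=-b$, with $\kappa(0)=1$ and $0\leq\kappa'\leq(b-\frac1{2K})^{-1}$. The map $y=\rho(x,z)=z+\kappa(z)\eta(x)$ has $\rho_z\gtrsim1$. It sends the strip $\Pi=\R^d\times(-b,0)$ onto $\{-b<y<\eta\}$, and it transforms the Laplace equation into $\dv(P\nabla u)=0$, where
\[
P=\begin{pmatrix}\rho_zI&-\nabla_x\rho\\-\nabla_x\rho^{T}&\rho_z^{-1}(1+|\nabla_x\rho|^2)\end{pmatrix}.
\]
The matrix $P$ is a smooth function of $(z,\eta,\nabla\eta)$. It is uniformly positive definite, and it equals the identity near the bottom. Consider the problem
\begin{equation}\label{e:Ell}
\dv(P\nabla u+F)=f\ \text{ in }\Pi,\qquad u|_{z=0}=\theta,\qquad \big(e_z\cdot(P\nabla u+F)-\cT u\big)\big|_{z=-b}=f_b,
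\end{equation}
and let $\Gamma=e_z\cdot(P\nabla u+F)|_{z=0}$. When $F,f,f_b$ vanish, we call $u$ the \emph{extension} of $\theta$, and then $\Gamma=G\theta$ with $G=G(\eta)$. Set $X^\nu=L^2((-b,0);H^\nu(\R^d))$.

\begin{lemma}\label{l:Ell}
Let $\frac12\leq r\leq3$.
\begin{enumerate}
\item The solution $u\in H^1(\Pi)$ of \eqref{e:Ell} satisfies
\begin{equation}\label{EllOne}
\|\nabla u\|_{X^{r-1/2}}+\|\Gamma\|_{H^{r-1}}\lesssim\|\theta\|_{H^r}+\|F\|_{X^{r-1/2}}+\|f\|_{X^{r-3/2}}+\|f_b\|_{H^{r-1}}.
\end{equation}
\item If $f=f_b=0$, then for every weight and every solution with $wu,\,w\nabla u\in X^{r-1/2}$,
\begin{equation}\label{EllTwo}
\|w\nabla u\|_{X^{r-1/2}}+\|w\Gamma\|_{H^{r-1}}\lesssim\|w\theta\|_{H^r}+\|wF\|_{X^{r-1/2}}.
\end{equation}
\item Let $\mu>5$ be a non-integer, and let $\eta,\theta\in C_*^\mu$. Let $F\in C_*^{\mu-1}(\overline\Pi)$ vanish on the bottom layer where $\kappa=0$, and let $f=f_b=0$. Then there is a unique solution $u\in C_*^\mu(\overline\Pi)$. Its norm is at most $C(K,\|\eta\|_{C_*^\mu})(\|\theta\|_{C_*^\mu}+\|F\|_{C_*^{\mu-1}})$.
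\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=r-\frac12$.

(1) We subtract a lifting of $\theta$ that vanishes near the bottom, and so reduce to $\theta=0$. Existence follows from the Lax-Milgram theorem. Testing with $\Lambda^{2\nu}u$, suitably regularized, gives
\[
\int_\Pi\Lambda^\nu(P\nabla u+F)\cdot\Lambda^\nu\nabla u+\big\la\Lambda^\nu(\cT u+f_b),\Lambda^\nu u\big\ra_{z=-b}=-\int_\Pi\Lambda^\nu f\,\Lambda^\nu u.
\]
The operator $\cT$ is nonnegative. The Poincar\'e and trace inequalities give
\[
\|u\|_{X^{\nu+1}}+\|u(-b)\|_{H^{\nu+1/2}}\lesssim\|\nabla u\|_{X^\nu}.
\]
This proves the bound for $\nabla u$ when $\nu=0$. For $\nu>0$ the commutator $[\Lambda^\nu,P]$ adds the term $\|\nabla u\|_{X^{\nu-1}}$, which is handled by interpolation with the case $\nu=0$. Finally, $Q=P\nabla u+F$ lies in $X^\nu$, and its vertical component has $z$-derivative $f-\dv_xQ_x\in X^{\nu-1}$. So its trace $\Gamma$ lies in $H^{\nu-1/2}$.

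(2) The function $wu$ solves \eqref{e:Ell} with top flux $w\Gamma$ and with the data
\begin{equation}\label{ConjData}
w\theta,\qquad wF-uP\nabla w,\qquad\nabla w\cdot(P\nabla u+F),\qquad[w,\cT]u(-b)
\end{equation}
in place of $\theta,F,f,f_b$. Integration in $z$ gives
\[
\|wu\|_{X^\nu}+\|wu(-b)\|_{H^\nu}\lesssim\|w\theta\|_{H^\nu}+\|w\nabla u\|_{X^\nu}.
\]
By this and Lemma \ref{l:Comm}, the new terms contribute at most
\[
C\ell^{-1}\big(\|w\theta\|_{H^r}+\|w\nabla u\|_{X^\nu}+\|wF\|_{X^\nu}\big)
\]
to the right side of \eqref{EllOne}. They can be absorbed when $\ell\geq\ell_0(K)$. The weights with $1\leq\ell\leq\ell_0$ define equivalent norms, so \eqref{EllTwo} holds for all $\ell$.

(3) Uniqueness follows from (2), because $w\in L^2$. For existence, cut off $\theta$ and $F$ outside large balls and solve in $H^1(\Pi)$. By (2) with $r=\frac12$ and $\ell=1$, the norms $\|wu\|_{H^1(\Pi)}$ of these solutions are bounded uniformly in $x_0$ and in the cutoff.

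Each solution extends harmonically across $z=-b$, by even reflection if $H<\infty$ and by the Poisson integral if $H=\infty$. In the second case the extension is locally bounded in $L^2$, since
\[
\int|u(x,-b)|\la x-x_0\ra^{-d-1}dx\lesssim\|wu(-b)\|_{L^2}.
\]
The local Schauder estimates, in the interior and at the Dirichlet boundary, now give a uniform bound in $C_*^\mu(\overline\Pi)$. We pass to the limit along a subsequence.
\end{proof}

By uniqueness, the bounded solution and the $H^1$ solution agree when both exist. In particular $G$ is the usual Dirichlet-Neumann operator on decaying functions.

\begin{lemma}\label{l:DN}
The operator $G$ satisfies
\begin{align}
&\la G\theta,\theta\ra+\|\theta\|_{H^{-1}}^2\approx\|\theta\|^2_{H^{1/2}},\label{Coercive}\\
&\|\theta\|_{H^r}\lesssim\|G\theta\|_{H^{r-1}}+\|\theta\|_{H^{r-1}},&&\tfrac32\leq r\leq3,\label{GElliptic}\\
&\|[w,G]\theta\|_{H^r}\lesssim\ell^{-1}\|w\theta\|_{H^r},&&\tfrac12\leq r\leq2,\label{GComm}
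\end{align}
where $\theta\in H^r$ in \eqref{GElliptic}, and $\theta\in\,C_*^{21/4}$ in \eqref{GComm}.
\end{lemma}

\begin{proof}
Let $u$ be the extension of $\theta$. Then
\begin{equation}\label{Form}
\la G\theta,\theta\ra=\int_\Pi P\nabla u\cdot\nabla u+\la\cT u,u\ra_{z=-b},
\end{equation}
and $u$ minimizes the right side among functions with trace $\theta$. By the Fourier transform in $x$, every $v\in H^1(\Pi)$ satisfies
\[
\|v(0)\|^2_{H^{1/2}}\lesssim\|\nabla v\|^2_{L^2(\Pi)}+\|v(0)\|^2_{H^{-1}}.
\]
Together with \eqref{EllOne}, this gives \eqref{Coercive}.

Testing the equation for $u$ with $\Lambda^{2\nu}u$, $\nu=r-\frac12$, gives
\[
\|\nabla u\|_{X^\nu}^2\lesssim\|G\theta\|_{H^{r-1}}\|\theta\|_{H^r}+\|\nabla u\|^2_{X^{\nu-1}}.
\]
The last term is $O(\|\theta\|^2_{H^{r-1}})$ by \eqref{EllOne}. Taking $v=\Lambda^\nu u$ above, we obtain \eqref{GElliptic}.

For \eqref{GComm}, subtract the extension of $w\theta$ from $wu$. The difference has zero Dirichlet data, top flux $[w,G]\theta$, and the sources in \eqref{ConjData} with $F=0$. By \eqref{EllOne} with exponent $r+1$ and Lemma \ref{l:Comm},
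\[
\|[w,G]\theta\|_{H^r}\lesssim\ell^{-1}\big(\|wu\|_{X^{r+1/2}}+\|w\nabla u\|_{X^{r-1/2}}+\|wu(-b)\|_{H^r}\big).
\]
The bracket is $O(\|w\theta\|_{H^r})$ by \eqref{EllTwo} and the trace inequality.
\end{proof}

\subsection{Bounds for the nonlinearity}
\begin{lemma}\label{l:Multi}
\begin{enumerate}
\item Let $r>5$ with $2r\notin\mathbb Z$. Then $\cN$ is a smooth map from $\{U\in\cW^r:\inf(H+\eta)>0\}$ to $\cW^{r-\frac32}$. It is bounded, with all its derivatives, on $K$-controlled sets.
\item Let $U$ be $K$-controlled in $\cW^6$, let $n\geq1$, and let $h_1,\dots,h_n\in\cW^6$. For $2\leq r\leq3$ and every weight, including $w=1$,
\begin{equation}\label{Multi}
\|w\,d^n\cN(U)[h_1,\dots,h_n]\|_{r-\frac32}\lesssim\|wh_1\|_r\prod_{i=2}^n\|h_i\|_{\cW^6}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the extension of $\psi$, and let $\cG(U)=G(\eta)\psi$. By Lemma \ref{l:Ell}(3) and the implicit function theorem, $U\mapsto u$ is smooth from $\cW^r$ to $C_*^r(\overline\Pi)$.

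For $I\subset\{1,\dots,n\}$, let $u_I$ and $P_I$ denote the derivatives of $u$ and $P$ in the directions $h_i$, $i\in I$. For $I\neq\emptyset$, the function $u_I$ solves \eqref{e:Ell} with
\[
F=\sum_{\emptyset\neq J\subset I}P_J\nabla u_{I\setminus J},\qquad f=f_b=0.
\]
Its Dirichlet data is the second component of $h_i$ if $I=\{i\}$, and is zero if $|I|\geq2$. Its top flux is the corresponding derivative of $\cG$. By induction on $|I|$, Lemma \ref{l:Ell}(3) bounds $u_I$ in $C_*^r$. The second component of $\cN$ is a smooth function of $(\eta,\nabla\eta,\nabla^2\eta,\nabla\psi,\cG(U))$. This proves (1).

For (2) we show, by induction on $|I|$, that if $1\in I$ then
\[
\|w\nabla u_I\|_{X^{r-1/2}}+\big\|w\,d^{|I|}\cG(U)[h_i:i\in I]\big\|_{H^{r-1}}\lesssim\|wh_1\|_r\prod_{i\in I\setminus\{1\}}\|h_i\|_{\cW^6}.
\]
We apply \eqref{EllTwo} and consider one term of $F$. If $1\in J$, we put $wP_J$ in $X^{r-1/2}$, using the $H^{r+\frac12}$ norm of the first component of $wh_1$, and we put $\nabla u_{I\setminus J}$ in $W^{4,\infty}$. If $1\notin J$, we put $P_J$ in $W^{4,\infty}$ and use the induction hypothesis.

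This proves the bound for the first component of $\cN$. Each term in the derivative of the second component has one factor that is linear in $h_1$, which we put in $H^{r-\frac32}$ with the weight. The other factors are bounded in $W^{4,\infty}$. The case $w=1$ follows by letting $\ell\to\infty$.
\end{proof}

\section{Linearization and symmetrization of the water wave system}\label{s:Sym}

\subsection{The linearized system}
Let $U$ be $K$-controlled in $\cW^7$. The vertical and horizontal velocities on the surface are
\[
B=\frac{\nabla\eta\cdot\nabla\psi+G\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-B\nabla\eta.
\]
We also need the uniformly positive definite matrix
\[
A=\frac1{\sqrt{1+|\nabla\eta|^2}}\Big(I-\frac{\nabla\eta\otimes\nabla\eta}{1+|\nabla\eta|^2}\Big).
\]
For $h=(\dot\eta,\dot\psi)$, let $\theta=\dot\psi-B\dot\eta$ be the good unknown. The operator $\cL=d\cN(U)$ is given by the formulas of Lannes \cite{Lannes05}:
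\begin{equation}\label{e:L}
\begin{aligned}
\cL_1h&=G\theta-\dv(V\dot\eta),\\
\cL_2h&=\sigma\dv(A\nabla\dot\eta)-g\dot\eta-V\cdot\nabla\dot\psi+BV\cdot\nabla\dot\eta+B\cL_1h.
\end{aligned}
\end{equation}
These need no decay. Indeed, the variation of $\phi$ is bounded and harmonic, satisfies the bottom condition, and has trace $\theta$. Hence the variation of $G(\eta)\psi$ is
\[
G\theta+\dot\eta\,(\phi_{yy}-\nabla\eta\cdot\nabla_x\phi_y)|_{y=\eta}-V\cdot\nabla\dot\eta.
\]
The coefficient of $\dot\eta$ equals $-\dv V$ because $\phi$ is harmonic. This gives $\cL_1$, and $\cL_2$ follows from the chain rule.

\begin{lemma}\label{l:L}
For $h\in\cW^6$ and every weight,
\begin{align}
&\|[w,\cL]h\|_{r-\frac12}\lesssim\ell^{-1}\|wh\|_r,&&1\leq r\leq\tfrac32,\label{LComm}\\
&\|wh\|_r\lesssim\|w\cL h\|_{r-\frac32}+\|wh\|_{r-\frac12},&&2\leq r\leq\tfrac52.\label{LElliptic}
\end{align}
The second bound also holds for $w=1$ if $h\in\cH^r$.
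\end{lemma}

\begin{proof}
The bound \eqref{LComm} follows from \eqref{e:L} and \eqref{GComm}, since $[w,\dv A\nabla]$ is a first order operator with coefficients of size $\ell^{-1}w$.

By \eqref{e:L} and \eqref{EllOne},
\[
\big\|\cL h-(G\dot\psi,\ \sigma\dv(A\nabla\dot\eta))\big\|_{r-\frac32}\lesssim\|h\|_{r-\frac12}.
\]
So \eqref{GElliptic} and the ellipticity of $\dv A\nabla$ give \eqref{LElliptic} for $w=1$. For a general weight we apply this to $wh$ and use \eqref{LComm} with exponent $r-1$.
\end{proof}

\subsection{Symmetrization}
In the unknowns $(\dot\eta,\theta)$, the operator $\operatorname{diag}(-\sigma\dv A\nabla,\,G)$ symmetrizes the terms of order $\frac32$. This gives an estimate with no loss.

\begin{proposition}\label{p:Linear}
Let $U$ be a solution on $[0,T]$, $T\leq1$, that is $K$-controlled in $\cW^7$. If $h\in C^1([0,T];\cH^3)$ solves $\partial_th=\cL h+f$, then
\begin{equation}\label{Linear}
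\|h(t)\|_{\frac12}\lesssim\|h(0)\|_{\frac12}+\int_0^t\|f\|_{\frac12}\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:L}, with $f=(f_1,f_2)$ and $\mathfrak a=g+\partial_tB+V\cdot\nabla B$,
\[
\left\{
\begin{aligned}
&\partial_t\dot\eta+\dv(V\dot\eta)-G\theta=f_1,\\
&\partial_t\theta+V\cdot\nabla\theta+\mathfrak a\dot\eta-\sigma\dv(A\nabla\dot\eta)=f_2-Bf_1.
\end{aligned}
\right.
\]
By Lemma \ref{l:Multi}(1), the functions $V,B,\mathfrak a,A,\partial_tA$ and $\partial_tP$ are bounded in $W^{4,\infty}$. Define
\[
E=\la G\theta,\theta\ra+\sigma\la A\nabla\dot\eta,\nabla\dot\eta\ra+\|\theta\|_{H^{-1}}^2+\|\dot\eta\|_{L^2}^2.
\]
Then $E\approx\|h\|_{1/2}^2$ by \eqref{Coercive}.

When we differentiate $E$, the two terms $\pm2\sigma\la G\theta,\dv(A\nabla\dot\eta)\ra$ cancel. Let $u$ be the extension of $\theta$. The minimizing property in \eqref{Form} gives
\[
\la(\partial_tG)\theta,\theta\ra=\int_\Pi(\partial_tP)\nabla u\cdot\nabla u=O(E).
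\]
Testing the equation for $u$ with $\kappa V\cdot\nabla_xu$ gives
\[
\la G\theta,V\cdot\nabla\theta\ra=\int_\Pi P\nabla u\cdot\nabla(\kappa V\cdot\nabla_xu)=O(E).
\]
Here the term with two derivatives on $u$ is integrated by parts in $x$, using the symmetry of $P$. In the same way, $\la A\nabla\dot\eta,\nabla\dv(V\dot\eta)\ra=O(E)$.

The terms with $\partial_tA$, $\mathfrak a$ and $f$ are bounded directly, as $G$ maps $H^{1/2}$ to $H^{-1/2}$. The last two terms of $E$ are harmless because
\[
\|\partial_t\theta\|_{H^{-1}}+\|\partial_t\dot\eta\|_{H^{-1}}\lesssim E^{\frac12}+\|f\|_{\frac12}.
\]
Thus $|E'|\lesssim E+E^{1/2}\|f\|_{1/2}$, and Gronwall's inequality gives \eqref{Linear}.
\end{proof}

\section{A priori energy estimate and the propagation estimate}\label{s:Estimates}

\subsection{Energy estimate}
Let $U$ and $s=\frac{3N+1}2$ be as in Theorem \ref{t:Energy}. In this subsection $w=1$ is allowed. For $\partial^\alpha=\partial_t^j\partial_x^\beta$, set $|\alpha|_*=\frac32j+|\beta|$. By Lemma \ref{l:Multi}(1) and the chain rule, each time derivative costs $\frac32$ derivatives in the scale $\cW^r$. Hence
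\begin{equation}\label{LowFactors}
\|\partial^\alpha U\|_{\cW^6}\lesssim1\qquad\text{for }|\alpha|_*\leq\tfrac s2+1.
\end{equation}

Since $\cN$ commutes with translations, for $\alpha\neq0$ we have
\begin{equation}\label{e:Diff}
\partial_t\partial^\alpha U=\cL\partial^\alpha U+R_\alpha.
\end{equation}
Here $R_\alpha$ is a finite linear combination of terms $d^n\cN(U)[\partial^{\alpha_1}U,\dots,\partial^{\alpha_n}U]$ with $n\geq2$, $\alpha_i\neq0$ and $\sum\alpha_i=\alpha$. We order the factors so that $|\alpha_1|_*$ is largest. If $|\alpha|_*\leq s$, then \eqref{LowFactors} applies to all the other factors. So \eqref{Multi} gives
\begin{equation}\label{RAlpha}
\|wR_\alpha\|_{r-\frac32}\lesssim\sum_{\alpha'<\alpha}\|w\partial^{\alpha'}U\|_r,\qquad2\leq r\leq3,
\end{equation}
where $\alpha'<\alpha$ means that $\alpha'\leq\alpha$ componentwise and $\alpha'\neq\alpha$.

The next lemma shows that $\partial_t$ acts as an elliptic operator of order $\frac32$ on solutions.

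\begin{lemma}\label{l:Equiv}
For $s_1\in\{s,s+\frac12\}$,
\begin{equation}\label{Forward}
\sum_{j=0}^N\|w\partial_t^jU\|_{s_1-\frac32j}\lesssim\|wU\|_{s_1}.
\end{equation}
Conversely,
\begin{equation}\label{Backward}
\|wU\|_s\lesssim\sum_{j=0}^N\|w\partial_t^jU\|_{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
For $j<N$, write $s_1-\frac32j=n+r$ with an integer $n\geq0$ and $r\in\{2,\frac52\}$. Let $\alpha=(j,\beta)$ with $|\beta|\leq n$. By \eqref{e:Diff}, \eqref{Multi} and \eqref{RAlpha},
\[
\|w\partial_t\partial^\alpha U\|_{r-\frac32}\lesssim\sum_{\alpha'\leq\alpha}\|w\partial^{\alpha'}U\|_r\lesssim\sum_{i\leq j}\|w\partial_t^iU\|_{s_1-\frac32i}.
\]
For $\alpha=0$ we use instead $\cN(U)=\int_0^1d\cN(\tau U)U\,d\tau$. Summing over $\beta$ and using induction on $j$, we get \eqref{Forward}.

Now take $s_1=s$, and set
\[
Y_j=\|w\partial_t^jU\|_{s-\frac32j},\qquad Z=\sum_{j<N}\|w\partial_t^jU\|_{s-\frac32j-\frac12}.
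\]
Let $j<N$ and $\alpha=(j,\beta)$ with $|\beta|=n$. Then $\alpha\neq0$ because $N\geq2$. Every $\alpha'<\alpha$ has $|\alpha'|_*\leq|\alpha|_*-1$, so the right side of \eqref{RAlpha} is $O(Z)$. By \eqref{LElliptic} and \eqref{e:Diff},
\[
\|w\partial^\alpha U\|_r\lesssim\|w\partial_t\partial^\alpha U\|_{r-\frac32}+Z\lesssim Y_{j+1}+Z.
\]
Hence $Y_j\lesssim Y_{j+1}+Z$, and so $\sum_jY_j\lesssim Y_N+Z$. By interpolation, for every $\epsilon>0$,
\[
Z\leq\epsilon\sum_{j<N}Y_j+C_\epsilon\sum_{j<N}\|w\partial_t^jU\|_{\frac12}.
\]
Since $Y_N=\|w\partial_t^NU\|_{1/2}$, a small $\epsilon$ gives \eqref{Backward}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Energy}]
The function $h=w\partial_t^NU$ solves
\[
\partial_th=\cL h+[w,\cL]\partial_t^NU+wR_{(N,0)}.
\]
By \eqref{LComm} with $r=1$, \eqref{RAlpha} with $r=2$, and \eqref{Forward},
\[
\|[w,\cL]\partial_t^NU\|_{\frac12}\lesssim\ell^{-1}\|wU\|_{s+\frac12},\qquad\|wR_{(N,0)}\|_{\frac12}\lesssim\|wU\|_s.
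\]
We estimate $h$ by Proposition \ref{p:Linear}. For $j<N$ we estimate $w\partial_t^jU$ by integrating $w\partial_t^{j+1}U$ in time. Lemma \ref{l:Equiv} then gives
\[
\|wU(t)\|_s\lesssim\|wU(0)\|_s+\int_0^t\Big(\|wU\|_s+\ell^{-1}\|wU\|_{s+\frac12}\Big)\,d\tau.
\]
For $w=1$ the last term is absent, and Gronwall's inequality gives \eqref{GlobalEnergy}. For a weight we first apply \eqref{Interp}, and obtain \eqref{WeightedEnergy}.
\end{proof}

\subsection{The propagation estimate}
\begin{proof}[Proof of Theorem \ref{t:Propagation}]
Let $\cL=d\cN(U_2)$. By Taylor's formula,
\[
\partial_t\delta=\cL\delta+\mathcal Q[\delta,\delta],\qquad\mathcal Q=\int_0^1(1-\tau)\,d^2\cN(U_2+\tau\delta)\,d\tau.
\]
The quadratic term loses derivatives, but we can always place them on the factor measured in the H\"older norm. Let $\delta_\mu=P_{\leq\mu}\delta$ for dyadic $\mu\geq1$. Since $\mathcal Q$ is symmetric,
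\[
\mathcal Q[\delta,\delta]=\mathcal Q[\delta_1,\delta_1]+\sum_{\mu\geq2}\mathcal Q[\delta_\mu+\delta_{\mu/2},\ \delta_\mu-\delta_{\mu/2}].
\]
The kernel of $P_{\leq1}$ is a Schwartz function and $w(x)\lesssim\la x-y\ra^aw(y)$. Therefore
\[
\|w\delta_\mu\|_2\lesssim\mu^{\frac52}\|w\delta\|_{L^2},\qquad\|\delta_\mu-\delta_{\mu/2}\|_{\cW^6}\lesssim\mu^{-3}\|\delta\|_{\cW^9}.
\]
By \eqref{Multi} with $r=2$, the series converges and $\|w\mathcal Q[\delta,\delta]\|_{1/2}\lesssim\|w\delta\|_{1/2}$.

We apply Proposition \ref{p:Linear} to $h=w\delta$ and use \eqref{LComm}:
\[
\|w\delta(t)\|_{\frac12}\lesssim\|w\delta(0)\|_{\frac12}+\int_0^t\Big(\|w\delta\|_{\frac12}+\ell^{-1}\|w\delta\|_1\Big)\,d\tau.
\]
By \eqref{Interp}, $\ell^{-1}\|w\delta\|_1\lesssim\|w\delta\|_{1/2}+\ell^{1-2s}\|w\delta\|_s$. Gronwall's inequality completes the proof.
\end{proof}

\section{The local well-posedness of the Cauchy problem}\label{s:Cauchy}
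We first show that the solutions with truncated data live for a time independent of the truncation. We then prove uniqueness, pass to the limit, and determine the loss of derivatives.

The only existence result that we import concerns decaying data. It combines the existence theorem of \cite{ABZ11} with the blow-up criterion of \cite{dPN}, both of which allow finite and infinite depth.

\begin{proposition}[\cite{ABZ11,dPN}]\label{p:Decay}
Let $U_0\in H^\infty\times H^\infty$ with $\inf(H+\eta_0)>0$. Then \eqref{e:WW} has a unique maximal solution $U\in C^\infty([0,T^*);H^\infty\times H^\infty)$. If $T^*<\infty$ and $H+\eta$ is bounded below by a positive constant on $[0,T^*)\times\R^d$, then $\|U(t)\|_s$ is unbounded on $[0,T^*)$ for every $s>3+\frac d2$.
\end{proposition}

\subsection{Uniform bounds for regular solutions}
We need a family of cutoffs that is stable under further truncation. Let $\cZ$ be the set of all products
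\[
\zeta(x)=\prod_{j\in J}\chi\big(2^{-j}(x-x_j)\big),
\]
where $J$ is a finite nonempty set of nonnegative integers and the points $x_j\in\R^d$ are arbitrary. We call $i(\zeta)=\min J$ the \emph{index} of $\zeta$. The scales in the product are distinct, so the Leibniz rule gives
\[
|\partial^\beta\zeta|\leq C_\beta\Big(\sum_{j\geq0}2^{-j}\Big)^{|\beta|}.
\]
Thus $\cZ$ is bounded in $C_b^\infty$. Also $0\leq\zeta\leq1$, and $\zeta$ is supported in a ball of radius $2^{i(\zeta)+1}$.

Fix $U_0\in C_b^\infty\times C_b^\infty$ with $H+\eta_0\geq h_0>0$, where $h_0\leq H$. For $\zeta\in\cZ$ we have $H+\zeta\eta_0\geq h_0$. Let $U^\zeta$ be the solution given by Proposition \ref{p:Decay} with data $\zeta U_0$.

The next lemma is the central step. It turns pointwise control of order about $S/2$ into uniformly local control of order $4S/5$.

\begin{lemma}\label{l:Key}
Let $S\in\bS$ with $S\geq s_0$, and let $\|U_0\|_{S,\ul}\leq M$. Let $\zeta\in\cZ$ and $\tau\leq1$. Suppose that $U^\zeta$, and all $U^{\zeta'}$ with $i(\zeta')<i(\zeta)$, exist on $[0,\tau]$ and are $K$-controlled in $\cW^{\frac S2+8}$. Then
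\[
\sup_{[0,\tau]}\Big(\|U^\zeta\|_{\frac45S,\ul}+\|U^\zeta\|_{\cW^{\frac S2+10}}\Big)\leq C(S,K,M).
\]
The constant does not depend on $\zeta$ or $\tau$.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $M$. Fix $x_0$ and let $k=i(\zeta)$. Define
\[
\zeta_j=\zeta\,\chi\big(2^{-j}(\cdot-x_0)\big)\quad(0\leq j<k),\qquad\zeta_k=\zeta,\qquad U_j=U^{\zeta_j}.
\]
Then $\zeta_j\in\cZ$ has index $j$, and $\zeta_{j+1}=\zeta_j$ on $\{|x-x_0|\leq2^j\}$. By \eqref{GlobalEnergy},
\begin{equation}\label{TopBound}
\sup_t\|U_j\|_S\lesssim2^{\frac{jd}2}.
\end{equation}

Fix $j<k$. Set $L=2^j$ and $\delta=U_{j+1}-U_j$. Use the weight centered at $x_0$ with
\[
a=\frac{d+1}2,\qquad\ell=L^{2d/S}.
\]
Choose $s\in\bS$ with $\frac78S-\frac32<s\leq\frac78S$. Then $\ell^{-2(S-s)}\leq L^{-d/2}$. We apply \eqref{WeightedEnergy} with $\bar s=S$ to $U_j$ and to $U_{j+1}$. By \eqref{WeightNorms} and \eqref{TopBound}, this gives
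\begin{equation}\label{MidBound}
\sup_t\|w\delta\|_s\lesssim\ell^{\frac d2}.
\end{equation}

The function $\delta(0)$ is bounded in $W^{1,\infty}$ and vanishes on $\{|x-x_0|\leq L\}$. Hence
\[
\|w\delta(0)\|_{\frac12}\lesssim\|w\|_{L^2(|x-x_0|\geq L)}\lesssim\ell^{\frac d2}\Big(\frac\ell L\Big)^{\frac12}=\ell^{\frac d2+\frac12-\frac S{4d}}.
\]
Since $S\geq120d^2$, both $\frac S{4d}-\frac12$ and $2s-1$ are at least $\frac S{5d}$. So Theorem \ref{t:Propagation} and \eqref{MidBound} give
\begin{equation}\label{LowBound}
\sup_t\|w\delta\|_{\frac12}\lesssim\ell^{\frac d2-\frac S{5d}}.
\end{equation}

We interpolate \eqref{MidBound} with \eqref{LowBound}. As $(s-\frac45S)/(s-\frac12)\geq\frac1{16}$, we obtain
\[
\sup_t\|w\delta\|_{\frac45S}\lesssim\ell^{\frac d2-\frac S{80d}}\leq\ell^{-d}=2^{-2d^2j/S}.
\]
These bounds are summable in $j$. Now $U^\zeta$ is the sum of the first solution of the chain, which is $O(1)$ in $\cH^S$ by \eqref{TopBound} with $j=0$, and the differences $U_{j+1}-U_j$. By \eqref{WeightNorms},
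\[
\|\chi(\cdot-x_0)U^\zeta\|_{\frac45S}\lesssim1
\]
uniformly in $x_0$ and $k$. The H\"older bound follows because $\frac45S-\frac d2\geq\frac S2+10$.
\end{proof}

\begin{proposition}\label{p:Uniform}
Let $\|U_0\|_{s_0,\ul}\leq M$. There is $T=T(M,h_0)\in(0,1]$ such that all $U^\zeta$, $\zeta\in\cZ$, exist on $[0,T]$, with the depth bounded below in terms of $M$ and $h_0$. For every $S\in\bS$ with $S\geq s_0$,
\begin{equation}\label{Uniform}
\sup_{\zeta\in\cZ}\ \sup_{[0,T]}\|U^\zeta\|_{\frac45S,\ul}\leq C\big(S,h_0,\|U_0\|_{S,\ul}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $r=\frac{s_0}2+8$. Choose $K=K(M,h_0)$ so that all the data $\zeta U_0$ are $\frac K2$-controlled in $\cW^r$. We claim that, for a suitable $T$, every $U^\zeta$ exists and is $K$-controlled in $\cW^r$ on $[0,T]$. We argue by induction on $i(\zeta)$.

Suppose that the claim holds for all smaller indices, and that $U^\zeta$ is $K$-controlled on $[0,\tau]$ for some $\tau\leq T$. Lemma \ref{l:Key} bounds $U^\zeta$ in $\cW^{r+2}$. Lemma \ref{l:Multi}(1) then gives
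\[
\|\partial_tU^\zeta\|_{\cW^r}+\|\partial_tU^\zeta\|_{L^\infty}\leq C_1(K,M).
\]
We fix $T\leq1$ with $C_1T\leq\frac1{2K}$. This choice does not depend on $\zeta$. On $[0,\tau]$ we then have
\[
\|U^\zeta\|_{\cW^r}\leq\frac K2+\frac1{2K}<K,\qquad H+\eta^\zeta\geq\frac3{2K}.
\]
Both bounds are strictly better than assumed. While they hold, \eqref{GlobalEnergy} bounds $\|U^\zeta\|_{s_0}$, so the solution continues by Proposition \ref{p:Decay}. The claim follows by continuity, and Lemma \ref{l:Key} gives \eqref{Uniform} for $S=s_0$.

If the conclusion of Lemma \ref{l:Key} holds at level $S$ for all $\zeta$, then its hypothesis holds on $[0,T]$ at level $S+\frac32$, because $\frac12(S+\frac32)+8\leq\frac S2+10$. So \eqref{Uniform} follows for all $S$ by induction.
\end{proof}

\subsection{Contraction estimate and uniqueness}
Let $U_1,U_2$ be solutions on $[0,T]$, $T\leq1$, that are $K$-controlled in $\cW^{d+9}$, and let $\delta=U_1-U_2$. By \eqref{WeightNorms}, $\|w\delta\|_{d+8}\lesssim\ell^{d/2}$. Theorem \ref{t:Propagation} with $s=d+8$ and $a=\frac{d+1}2$ gives
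\begin{equation}\label{Contraction}
\sup_t\|\chi(\cdot-x_0)\delta\|_{\frac12}\lesssim\|w\delta(0)\|_{\frac12}+\ell^{-1}\qquad\text{for all }x_0\in\R^d,\ \ell\geq1.
\end{equation}
If $\delta(0)=0$, letting $\ell\to\infty$ shows that $\delta=0$. This is part (2) of Theorem \ref{t:Main}.

\subsection{Construction of non-decaying solutions}
Let $U_0$ be as in Theorem \ref{t:Main}. Choose $S\in\bS$ with $S\geq s_0$ and $s-\frac32<S\leq s$. Then $\frac45S>\frac34s$.

The functions $P_{\leq\lambda}U_0$ lie in $C_b^\infty$. They satisfy the uniformly local bounds of $U_0$ up to a constant, and they converge uniformly to $U_0$. So the depth is uniformly bounded below for large $\lambda$. Fix $x_0$ and a sequence $\lambda_j\to\infty$. For large $j$, let $U^j$ be the solution with data
\begin{equation}\label{Approx}
U^j(0)=\chi\big(2^{-j}(\cdot-x_0)\big)P_{\leq\lambda_j}U_0.
\end{equation}
We apply Proposition \ref{p:Uniform} to $P_{\leq\lambda_j}U_0$. It shows that the $U^j$ exist on a common interval $[0,T]$, with $T$ as in Theorem \ref{t:Main}, and that they are bounded in $\cH^{4S/5}_\ul$.

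For each fixed weight, $\|w(U^j(0)-U_0)\|_{1/2}\to0$ by dominated convergence. We use \eqref{Contraction} for two terms of the sequence, and let first the indices and then $\ell$ tend to infinity. This shows that $U^j$ converges in $C([0,T];\cH^{1/2}_{\mathrm{loc}})$. The limit $U$ is bounded in $\cH^{4S/5}_\ul$.

By interpolation and dominated convergence, $\sup_t\|w(U^j-U)\|_2\to0$. Then \eqref{Multi} with $n=1$ gives $\sup_t\|w(\cN(U^j)-\cN(U))\|_{1/2}\to0$. Hence $U$ satisfies \eqref{e:WW}. It is Lipschitz in time with values in $\cW^6$, so $U\in C([0,T];\cH^{3s/4}_\ul)$ by interpolation. By uniqueness, $U$ does not depend on $x_0$ or on the sequence $\lambda_j$. This proves part (1) of Theorem \ref{t:Main}.

\subsection{Continuous dependence on the data}
Let $U_{0,n}$ be as in part (3) of Theorem \ref{t:Main}. The solutions are bounded in $\cH^{4S/5}_\ul$ on a common interval.

If the data converge locally uniformly, then $\|w(U_{0,n}-U_0)\|_{1/2}\to0$ for each fixed $\ell$ and $x_0$, by interpolation and dominated convergence. If they converge uniformly, this limit is uniform in $x_0$. In both cases \eqref{Contraction} gives convergence of the solutions at the level of $\cH^{1/2}$. Interpolation raises it to the level of $\cH^{3s/4}$. The proof of Theorem \ref{t:Main} is complete.

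\begin{proof}[Proof of Corollary \ref{c:AP}]
By uniqueness, the flow commutes with translations. If the translates of $U_0$ are precompact in the uniform norm, then so are those of $U(t)$, by part (3) of Theorem \ref{t:Main}. This is Bochner's criterion for almost periodicity.

In the quasi-periodic case, let $U^\vartheta$ be the solution with data $\tilde U_0(\vartheta+\mathbf Kx)$, $\vartheta\in\mathbb T^n$. These solutions have a common existence time. Set $\tilde U(t,\vartheta)=U^\vartheta(t,0)$. This function is continuous by part (3), and $U^\vartheta(t,x)=\tilde U(t,\vartheta+\mathbf Kx)$ by uniqueness.
\end{proof}

\subsection{The loss of derivatives}
\begin{proof}[Proof of Theorem \ref{t:Loss}(1)]
We may assume that $\frac12\leq s'<s-\frac d4$. Choose $\epsilon\in(0,1)$ with $2(1-\epsilon)(s-s')>\frac d2$. In finite depth we are free to take $a=2s/\epsilon$. For each $j$, set
\[
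L=2^j,\qquad\ell=L^{1-\epsilon},\qquad\lambda=\lambda_j=\ell^2.
\]
Let $U^j$ have the data \eqref{Approx}, and center the weight at the same point $x_0$. Choose $S\in\bS$ with $s\leq S<s+\frac32$.

The $U^j$ are bounded in $\cH^{3s/4}_\ul\subset\cW^{\frac S2+8}$. So \eqref{GlobalEnergy} shows that $\delta=U^{j+1}-U^j$ satisfies
\begin{equation}\label{HighLoss}
\sup_t\|\delta\|_S\lesssim L^{\frac d2}\lambda^{S-s}.
\end{equation}
The initial difference has two parts. The change in the frequency cutoff is $O(L^{d/2}\lambda^{\frac12-s})$ in $\cH^{1/2}$. The change in the spatial cutoff is supported where $w\leq L^{-\epsilon a}\leq\lambda^{-s}$, so it obeys the same bound after multiplication by $w$.

Since $\ell^{1-2S}=\lambda^{\frac12-S}$, Theorem \ref{t:Propagation} and \eqref{HighLoss} give
\[
\sup_t\|w\delta\|_{\frac12}\lesssim L^{\frac d2}\lambda^{\frac12-s}.
\]
Interpolating with \eqref{HighLoss}, we get
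\[
\sup_t\|w\delta\|_{s'}\lesssim L^{\frac d2}\lambda^{s'-s}=2^{j\left(\frac d2-2(1-\epsilon)(s-s')\right)}.
\]
This is summable in $j$. As $U^j\to U$, it bounds $\|\chi(\cdot-x_0)U\|_{s'}$ uniformly in $x_0$ and $t$. Continuity in time follows by interpolation, since $s'$ may be increased slightly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Loss}(2)]
Let $T$ be a common existence time for all sufficiently small data in $\cH^s_\ul$, and let $0<t_0\leq T$. Choose $p$ with $s-\frac d4<p<s'$. Let $\varphi\neq0$ be a real Schwartz function with Fourier support in $\{1\leq|\xi|\leq2\}$, and set $\varphi_\lambda=\lambda^{d/2}\varphi(\lambda\,\cdot)$.

With $\omega$ as in \eqref{Dispersion} and $G_0=G(0)$, the pair
\[
U_{\mathrm{lin}}(t)=\lambda^{-p}\Big(\frac{G_0}{\omega(D)}\sin\big((t-t_0)\omega(D)\big)\varphi_\lambda,\ \cos\big((t-t_0)\omega(D)\big)\varphi_\lambda\Big)
\]
solves $\partial_tU_{\mathrm{lin}}=d\cN(0)U_{\mathrm{lin}}$. On the annulus, $\lambda^{-3/2}\omega(\lambda\xi)$ converges in $C^\infty$ to $\sqrt\sigma|\xi|^{3/2}$, whose Hessian is nondegenerate. By stationary phase, the second component of $U_{\mathrm{lin}}(0)$ is $O_{t_0}(\lambda^{-p-d/4})$ in $L^\infty$. The first component is smaller by a factor $\lambda^{-1/2}$. Both have frequency $\lambda$, so
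\[
\|U_{\mathrm{lin}}(0)\|_{s,\ul}\lesssim_{t_0}\lambda^{s-p-\frac d4}\to0\qquad\text{as }\lambda\to\infty.
\]

Let $U=(\eta,\psi)$ be the solution of \eqref{e:WW} with data $U_{\mathrm{lin}}(0)$. Choose $s_1\in\bS$ with $6+\frac d2\leq s_1<8+\frac d2$. By uniqueness, $U$ agrees with the solution of Proposition \ref{p:Decay} as long as the latter exists. By \eqref{GlobalEnergy}, that solution exists on $[0,T]$ and satisfies $\|U\|_{s_1}\lesssim\lambda^{s_1-p}$. Taylor's formula and \eqref{Multi} give
\[
\|\cN(U)-d\cN(0)U\|_{\frac12}\lesssim\|U\|_2\|U\|_{\cW^6}\lesssim\lambda^{2(s_1-p)}.
\]
This is $o(\lambda^{-p})$ because $p>2s_1$. Proposition \ref{p:Linear}, applied around the zero solution, now yields
\[
\|\psi(t_0)-\lambda^{-p}\varphi_\lambda\|_{L^2}=o(\lambda^{-p}).
\]
Hence, for large $\lambda$,
\[
\lambda^{-p}\lesssim|\la\chi\psi(t_0),\varphi_\lambda\ra|\lesssim\lambda^{-s'}\|\chi\psi(t_0)\|_{H^{s'}}.
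\]
Since $s'>p$, we conclude that $\|U(t_0)\|_{s',\ul}\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai}
A. Ai.
\newblock Improved low regularity theory for gravity-capillary waves.
\newblock Preprint, 2023.

\bibitem{ABZ11}
T. Alazard, N. Burq, and C. Zuily.
\newblock On the water-wave equations with surface tension.
\newblock {\em Duke Math. J.}, 158(3):413--499, 2011.

\bibitem{ABZ16}
T. Alazard, N. Burq, and C. Zuily.
\newblock Cauchy theory for the gravity water waves system with non-localized initial data.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 33(2):337--395, 2016.

\bibitem{AM}
D. M. Ambrose and N. Masmoudi.
\newblock The zero surface tension limit of two-dimensional water waves.
\newblock {\em Comm. Pure Appl. Math.}, 58(10):1287--1315, 2005.

\bibitem{BG}
K. Beyer and M. G\"unther.
\newblock On the Cauchy problem for a capillary drop. I. Irrotational motion.
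\newblock {\em Math. Methods Appl. Sci.}, 21(12):1149--1183, 1998.

\bibitem{BS}
J. L. Bona and R. Smith.
\newblock The initial-value problem for the Korteweg-de Vries equation.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem{CS}
W. Craig and C. Sulem.
\newblock Numerical simulation of gravity waves.
\newblock {\em J. Comput. Phys.}, 108(1):73--83, 1993.

\bibitem{dPN}
T. de Poyferr\'e and Q.-H. Nguyen.
\newblock A paradifferential reduction for the gravity-capillary waves system at low regularity and applications.
\newblock {\em Bull. Soc. Math. France}, 145(4):643--710, 2017.

\bibitem{DSS}
B. Dodson, A. Soffer, and T. Spencer.
\newblock The nonlinear Schr\"odinger equation on $\mathbb Z$ and $\mathbb R$ with bounded initial data: examples and conjectures.
\newblock {\em J. Stat. Phys.}, 180:910--934, 2020.

\bibitem{Kato}
T. Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
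\newblock {\em Arch. Ration. Mech. Anal.}, 58(3):181--205, 1975.

\bibitem{Klaus}
F. Klaus.
\newblock Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\mathbb R)$.
\newblock arXiv:2609.29147, 2026.

\bibitem{Lannes05}
D. Lannes.
\newblock Well-posedness of the water-waves equations.
\newblock {\em J. Amer. Math. Soc.}, 18(3):605--654, 2005.

\bibitem{LannesBook}
D. Lannes.
\newblock {\em The water waves problem}, volume 188 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2013.

\bibitem{MZ}
M. Ming and Z. Zhang.
\newblock Well-posedness of the water-wave problem with surface tension.
\newblock {\em J. Math. Pures Appl. (9)}, 92(5):429--455, 2009.

\bibitem{Nguyen}
H. Q. Nguyen.
\newblock A sharp Cauchy theory for the 2D gravity-capillary waves.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 34(7):1793--1836, 2017.

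\bibitem{RT}
F. Rousset and N. Tzvetkov.
\newblock Transverse instability of the line solitary water-waves.
\newblock {\em Invent. Math.}, 184(2):257--388, 2011.

\bibitem{Schippa}
R. Schippa.
\newblock Low-regularity well-posedness for dispersive equations with derivative nonlinearity and quasi-periodic initial data.
\newblock arXiv:2608.09470, 2026.

\bibitem{Su}
Q. Su.
\newblock Partial justification of the Peregrine soliton from the 2D full water waves.
\newblock {\em Arch. Ration. Mech. Anal.}, 237:1517--1613, 2020.

\bibitem{Wan}
L. Wan.
\newblock On the capillary water waves with constant vorticity.
\newblock {\em J. Differential Equations}, 435:Paper No. 113308, 2025.

\bibitem{WZ1}
J. Wilkening and X. Zhao.
\newblock Spatially quasi-periodic water waves of infinite depth.
\newblock {\em J. Nonlinear Sci.}, 31:Paper No. 52, 2021.

\bibitem{WZ2}
J. Wilkening and X. Zhao.
\newblock Spatially quasi-periodic water waves of finite depth.
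\newblock {\em Proc. R. Soc. A}, 479, 2023.

\bibitem{Y}
H. Yosihara.
\newblock Capillary-gravity waves for an incompressible ideal fluid.
\newblock {\em J. Math. Kyoto Univ.}, 23(4):649--694, 1983.

\bibitem{Z}
V. E. Zakharov.
\newblock Stability of periodic waves of finite amplitude on the surface of a deep fluid.
\newblock {\em J. Appl. Mech. Tech. Phys.}, 9(2):190--194, 1968.

\bibitem{Zhao}
J. Zhao.
\newblock Local well-posedness for dispersive equations with bounded data.
\newblock Preprint, 2024.

\end{thebibliography}
\end{document}
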